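# A short proof, and a correction, of the classification of generalized Gizatullin surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaliman, Kutzschebauch and Leuenberger classified the normal affine surfaces that are quasi-homogeneous under the flows of complete algebraic vector fields. We prove their classification from textbook facts, using the lemma on the logarithmic derivative in place of foliation theory. Their list omits one family of boundary graphs. We prove the corrected equivalence, with all weight conditions, and show that the omitted family occurs.

## 1. Introduction

Let $X$ be a normal complex affine surface. It is *generalized Gizatullin* if the group generated by the flows of its complete algebraic vector fields has an open orbit with finite complement.

A *fibration* of $X$ will mean a surjective morphism $f:X\to B$ onto a smooth **affine** curve, with general fibre $\mathbb C$ or $\mathbb C^*$. Fibrations with the same fibres are identified.

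We write $[w_0,\dots,w_n]$ for a weighted chain and $((w_0,\dots,w_n))$ for a weighted cycle. A *fork* consists of a vertex of valence 3, its *centre*, and two neighbours of valence 1 and weight $-2$, its *tips*. An entry $\langle k\rangle$ at the end of a chain denotes a fork whose centre has weight $k$.

**Theorem A.** *The following are equivalent.*

**(i)** *$X$ is generalized Gizatullin.*

**(ii)** *For every irreducible curve $C\subset X$, some fibration is nonconstant on $C$.*

**(iii)** *$X$ has an SNC-completion whose boundary consists of rational curves and has one of the following dual graphs, where $n\ge0$ and $w_i\le-2$ for $i\ge1$.*

- **(1)** $[0,0,w_1,\dots,w_n]$ or $[0,0,0]$.
- **(2a)** $((0,0,w_1,\dots,w_n))$. If $n\ge2$, this is a subgraph of a graph contractible to $((0,0,0,0))$.
- **(2b)** $((0,0,w))$ with $-1\le w\le0$, or $((0,0,0,w))$ with $w\le0$.
- **(2c)** $((0,0,-1,-1))$.
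- **(3)** $[\langle-1\rangle,w_0,\dots,w_n]$, with $0\le w_0\le2$ if $n=0$ and $0\le w_0\le1$ if $n\ge1$.
- **(4)** $[\langle k\rangle,-2]$ with $k\ge-1$.
- **(5)** $[\langle-1\rangle,w_0,\dots,w_n,\langle k'\rangle]$, where one of the following holds:
  - $n=w_0=0$ and $k'\le-1$;
  - $n\ge1$, $0\le w_0\le1$ and $k'\le-3$;
  - $n\ge1$, $0\le w_0\le1$, $w_n\le-3$ and $k'=-2$.
- **(6)** $[\langle-1\rangle,\langle k'\rangle]$ with $k'\ge-1$.

### Previous work

The equivalence of (i) and (iii) is the main theorem of [KKL], which extends Gizatullin's theorem [Gi]. Our statement differs from theirs in two places.

- **In (4), [KKL] allows only $k=-1$. With that restriction the theorem is false.** Section 8 gives counterexamples for every $k\ge0$. The case is lost in the last paragraph of [KKL, §8].
- The subgraph condition in (2a) is printed in [KKL] without "$n\ge2$". It is proved there only for $n\ge2$. It can only be meant in that range, since a graph contractible to a 4-cycle contains no shorter cycle.

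The only earlier proof I know is that of [KKL]. It rests on the Guillot–Rebelo theorem on semicomplete vector fields [GR], later extended by Guillot [Gu]. It also uses the classification of holomorphic vector fields on projective surfaces, Brunella's classification on $\mathbb C^2$ [Br2] through [KLL], Gizatullin's theorem, and the standard forms of weighted graphs [FKZ]. Rational first integrals and fibrations over a complete base each need a separate analysis.

### What is new

We use none of these results and no lemma of [KKL]. Our inputs are basic surface theory [BHPV], elementary facts on $\mathbb G_a$- and torus actions, and one-variable Nevanlinna theory [Ha]. The main simplification is a direct proof of the following statement.

**Theorem B.** *Let $\nu$ be a complete algebraic vector field on $X$. Then $\nu$ is a locally finite derivation of $\mathcal O(X)$, or it preserves $f^*\mathcal O(B)$ for some fibration $f:X\to B$.*

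Results of this kind are known from [Br2, GR, KKL]. Our proof looks only at the intersection form on the logarithmic polar divisor of $\nu$. The second simplification is criterion (ii), together with one lemma on fibres (Lemma 4) that controls all branching of the boundary.

**Borrowed ideas.** Step 1 of §3 is a logarithmic form of Seidenberg's reduction [Se, vdE]. Step 2 is inspired by McQuillan's refined tautological inequality [McQ, Br1]. The grading argument in §4 is from [FZ]. From [KKL] come the strategy of finding a curve invariant under all complete fields, Lemma 2, and the sliding of a 0-curve in §7. All of these are proved here in the form needed.

## 2. Completions and fibrations

A *completion* $(V,D)$ is an SNC-completion of $X$ with boundary $D$, in which the singularities of $X$ have been minimally resolved. Write $K=K_V$. Since $X$ is affine, $D$ is connected, supports a divisor of positive square, and meets the closure of every curve in $X$.

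We identify curves with their strict transforms. A *$w$-curve* is a smooth rational curve of self-intersection, or *weight*, $w$. The *valence* of a component $C$ of $D$ is $C\cdot(D-C)$. If $C$ is rational, then $(K+D)\cdot C$ is its valence minus 2.

A completion is *minimal* if $D$ has no $(-1)$-curve of valence 1, or of valence 2 with distinct neighbours. Contracting such curves produces a minimal completion.

Let $A\subset D$ be a 0-curve of valence 1, or of valence 2 with distinct neighbours. An *elementary transformation* at $A$ blows up a point of $A$ (a node of $D$, if the valence is 2) and contracts $A$. It is an isomorphism outside $A$. Repeating it, we can give a chosen neighbour of $A$ any weight. If there are two neighbours, the sum of their weights is preserved.

A fibre $\Phi$ of a $\mathbb P^1$-fibration is obtained from a 0-curve by blow-ups. We use two standard consequences.

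**(F1)** $\Phi$ is an SNC tree of rational curves. Every proper subset of its components is negative definite. A $(-1)$-curve in $\Phi$ meets at most two other components.

**(F2)** A reducible fibre contains a $(-1)$-curve. If there is only one, then $K\cdot\Phi=-2$ shows that its multiplicity is at least 2, with equality only if all other components are $(-2)$-curves.

After blow-ups on $D$, a fibration $f:X\to B$ extends to a $\mathbb P^1$-fibration over $\bar B$ with $D\cdot\Phi\in\{1,2\}$. Curves in fibres are *vertical*, and other curves are *horizontal*. The horizontal part of $D$ consists of one section, two sections, or an irreducible bisection. In the last case $f$ is *twisted*.

The fibres contained in $D$ are those over $\bar B\setminus B$. We call them, and their components, *polar*. A curve in $X$ is vertical exactly when its closure misses a polar fibre.

Fibres of distinct fibrations have positive intersection number on a common resolution. This gives:

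**(F3)** If $f\ne g$, every polar fibre of $g$ contains an $f$-horizontal component. On any completion, the images of a polar fibre of $f$ and of a polar fibre of $g$ are connected curves that meet.

**Lemma 1.** *Let $F\neq0$ be an effective divisor supported on $D$. Suppose that $F\cdot C=0$ for every component $C$ of $F$, and that $(K+D)\cdot F\le0$. Then there is a fibration, extending to a morphism on $V$, such that $F$ is a positive combination of polar fibres.*

*Proof.* The divisor $F$ is nef and $F^2=0$. Since $D$ supports a divisor of positive square, the Hodge index theorem gives $D\cdot F>0$. Hence $K\cdot F<0$. Thus $h^2(mF)=0$, and $h^0(mF)\to\infty$ by Riemann–Roch.

Take a nonconstant function with polar divisor $F_1\le mF$. As $F_1$ is nef, $0\le F_1^2\le mF\cdot F_1=0$. So the function is a morphism $V\to\mathbb P^1$. By Zariski's lemma, $F$ is a positive combination of fibres of its Stein factorization. The general fibre $\Phi$ therefore satisfies $(K+D)\cdot\Phi\le0<D\cdot\Phi$. By adjunction, $\Phi\setminus D$ is $\mathbb C$ or $\mathbb C^*$. Curves lying over points of $X$ miss $F$, so the morphism descends to $X$. ∎

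Lemma 1 applies in particular to:

- a 0-curve of valence at most 2;
- the sum of two $(-1)$-curves of valence at most 2 that meet once;
- $T_1+2E+T_2$, for a fork with tips $T_1,T_2$ and centre $E$ of weight $-1$.

In each case $K\cdot F=-2$, so $F$ is a single fibre.

**Lemma 2.** *On a $\mathbb P^1$-fibred surface, let $H$ be a smooth, possibly disconnected, horizontal curve with $H\cdot\Phi\le2$. Each fibre $\Phi$ can be contracted to a 0-curve so that $H$ stays smooth. Let $c(\Phi)$ be the number of steps at which the contracted curve meets $H$. If $H$ is a rational bisection, then*
$$H^2=4-\sum_\Phi c(\Phi).$$

*Proof.* A $(-1)$-curve $C\subset\Phi$ with $C\cdot H=2$ has multiplicity 1. By (F2) there is then another $(-1)$-curve, and it misses $H$. So we can always contract one with $C\cdot H\le1$.

If $H$ is a rational bisection, we end on a Hirzebruch surface. There $(K+H)\cdot\Phi=0$ and $(K+H)\cdot H=-2$. Hence $H\equiv-K-\Phi$ and $H^2=8-4=4$. ∎

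## 3. Proof of Theorem B

Assume $\nu\ne0$. In this section we also allow blow-ups over points of $X$, which does not affect Lemma 1. Choose $V$ with an SNC divisor $\Delta\supset D$ containing all curves of zeros and poles of $\nu$.

### Step 1. A good completion

There is a unique divisor $L=\sum a_CC$ supported on $\Delta$ such that $\nu$ is a section of $T_V(-\log\Delta)\otimes\mathcal O(L)$ with finitely many zeros. Below, "zero" refers to this section. Locally $\nu=h\xi$, where
$$
\begin{aligned}
h&=x^{-a},&\xi&=\alpha\,x\partial_x+\beta\,\partial_y &&\text{if }\Delta=\{x=0\},\\
h&=x^{-a}y^{-b},&\xi&=\alpha\,x\partial_x+\beta\,y\partial_y &&\text{if }\Delta=\{xy=0\}.
\end{aligned}
$$
The zeros are given by $\alpha=\beta=0$. Their number, with multiplicities, is the second Chern number
$$z=e(V\setminus\Delta)-(K+\Delta)\cdot L+L^2\ \ge0,$$
where $e$ is the Euler characteristic.

Blow up a point $p\in D$, and add the exceptional curve $G$ to $D$ and $\Delta$. The new $K+\Delta$ is the pullback plus $\epsilon G$, with $\epsilon=0$ if $p$ is a node of $\Delta$ and $\epsilon=1$ otherwise. The new $L$ is the pullback minus $\ell G$, where $\ell$ is the order of $\xi$ along $G$ as a logarithmic field. Thus $z$ decreases by $\ell(\ell+\epsilon)$.

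Among all surfaces obtained by blow-ups on $D$, choose one with least $z$. Then no node on $D$ is a zero, since there $\ell\ge1$.

*At every zero $p\in D$ we have $\partial_y\beta(p)\ne0$.* Suppose otherwise, and blow up $p$. In the chart $y=xw$,
$$\xi=\alpha\,x\partial_x+(\beta/x-\alpha w)\,\partial_w.$$
On $G$ the two coefficients equal $0$ and $\partial_x\beta(p)$. If $\partial_x\beta(p)=0$, then $\ell\ge1$ and $z$ drops. Otherwise $\ell=0$, so $z$ is unchanged, but $G$ has no zero in this chart. The remaining point of $G$ is therefore a zero. It is a node, so blowing it up lowers $z$. Both cases contradict minimality.

Finally, blow up nodes on $D$ at which $ab<0$. The new coefficient is $a+b$, so this process terminates. It creates no zeros. Put
$$P=\sum_{C\subset D}\max(a_C,0)\,C.$$
Components of $\Delta-D$ that meet $D$ have $a_C\le0$, since $\nu$ vanishes on them. Hence $1/h$ is a local equation of $P$ at every point of its support $|P|$.

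We distinguish three cases, according to the intersection form on the components of $P$.

### Step 2. If the form is not negative semidefinite, $\nu$ is locally nilpotent

Some divisor supported on $|P|$ has positive square. Replacing its coefficients by their absolute values makes it effective without lowering its square. So $P$ is big.

Fix a hermitian metric on $\mathcal O(P)$ such that $\lambda=-\log\|1_P\|\ge0$, where $1_P$ is the canonical section. Near each point of $|P|$ we have $\lambda=\log|h|+O(1)$. We will bound $\lambda$ by logarithmic derivatives.

*Points of $|P|$ that are not zeros.* For one of the functions $g=x,\ y,\ 1+y$, the quotient $\xi g/g$ is a unit at the point. So, nearby,
$$\lambda\le\log^+|\nu g/g|+O(1).\tag{3.1}$$

*Zeros $p\in|P|$.* For every $N\ge1$ there is $g\in\mathcal O_{V,p}$ such that
$$(x,g)=\mathfrak m_p,\qquad \xi g=ug+cx^N,$$
with $u,c\in\mathcal O_{V,p}$ and $u$ a unit. For $N=1$, take $g=y$ and use Step 1. To pass from $N$ to $N+1$, take $g'=g+(c/u)x^N$. Then
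$$\xi g'=ug'+x^N\bigl(\xi(c/u)+N\alpha c/u\bigr),$$
and the bracket lies in $\mathfrak m_p=(x,g')$, as required.

It follows that (3.1) holds near $p$ outside a thin region $|g|\le M|x|^N$, for some constant $M$.

*The thin regions.* Let $a$ be the largest coefficient of $P$. Since $h^0(kP)$ grows quadratically, we can choose $k\ge1$ with $h^0(kP)>2akz$. Put $N=2ak$. Each ideal $(g,x^N)$ has colength $N$. So some nonzero section $s$ of $\mathcal O(kP)$ lies in this ideal at every zero on $|P|$.

Write $s=\phi\cdot1_P^k$ with $\phi\in\mathcal O(X)$. Then $\log\|s\|=\log|\phi|-k\lambda$. Since $\|s\|$ is bounded,
$$\tfrac1k\log|\phi|\le\lambda+O(1)\quad\text{everywhere.}$$
In a thin region, $\log\|s\|\le N\log|x|+O(1)\le-2k\lambda+O(1)$. Hence
$$\tfrac1k\log|\phi|\le-\lambda+O(1)\quad\text{there.}$$
Combine these bounds with (3.1). By compactness of $V$, there are finitely many nonzero rational functions $g_i$ with
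$$\lambda+\tfrac1k\log|\phi|\ \le\ 2\sum_i\log^+|\nu g_i/g_i|+O(1).\tag{3.2}$$

*Integration along a trajectory.* Let $\gamma:\mathbb C\to X$ be the trajectory starting at a Zariski-general point $x_0$, lifted to $V$. Put
$$\tau(r)=\frac1{2\pi}\int_0^{2\pi}\lambda(\gamma(re^{i\theta}))\,d\theta.$$
As $P$ is big, any given rational function $g$ is a quotient of two functions $\phi_1,\phi_2\in H^0(V,mP)$ for some $m$. The functions $\phi_j\circ\gamma$ are entire, and $\log^+|\phi_j|\le m\lambda+O(1)$. So the Nevanlinna characteristic satisfies
$$T(r,g\circ\gamma)=O(\tau(r)+1).\tag{3.3}$$
We need this only for the $g_i$ and for a finite set of generators $u_j$ of $\mathcal O(X)$.

The lemma on the logarithmic derivative [Ha, Ch. 2] states that a nonzero meromorphic function $\psi$ on $\mathbb C$ satisfies
$$\frac1{2\pi}\int_0^{2\pi}\log^+\Bigl|\frac{\psi'}{\psi}(re^{i\theta})\Bigr|\,d\theta=O\bigl(\log^+T(r,\psi)+\log r\bigr)$$
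as $r\to\infty$ outside a set of finite measure.

Pull (3.2) back by $\gamma$ and average over $|t|=r$. We have $(\nu g_i)\circ\gamma=(g_i\circ\gamma)'$, and the mean of $\log|\phi\circ\gamma|$ is at least $\log|\phi(x_0)|>-\infty$. Therefore
$$\tau(r)=O\bigl(\log^+\tau(r)+\log r\bigr)$$
outside a set of finite measure. So $\tau(r)=O(\log r)$ along a sequence $r\to\infty$. By (3.3), the entire functions $u_j\circ\gamma$ are polynomials.

Thus, for each $x_0$ in a nonempty Zariski open set, $(\nu^nu_j)(x_0)=0$ for all large $n$. By Baire's theorem, $\nu^nu_j=0$ for some $n$. So $\nu$ is locally nilpotent, and in particular locally finite.

### Step 3. If the form is negative definite, or $P=0$, then $\nu$ is locally finite

Along a component of $D$ outside $P$, the field $\nu$ is regular and tangent, so it does not increase pole orders. Fix $\phi\in\mathcal O(X)$. The polar divisor of $\nu^n\phi$ has the form $Q+Q'$. Here $Q$ is supported on $|P|$, and $Q'\le Q_0$ for a fixed effective divisor $Q_0$ with no component in $P$.

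The polar divisor of a function is nef, so
$$0\le Q\cdot(Q+Q')\le Q^2+Q\cdot Q_0.$$
Negative definiteness leaves only finitely many possibilities for $Q$. Hence all $\nu^n\phi$ lie in one finite-dimensional space.

### Step 4. In the remaining case $\nu$ preserves a fibration

Let $C=\{x=0\}$ be a component of $P$, with coefficient $a\ge1$. We claim that $\beta|_C\not\equiv0$. Otherwise, near a general point of $C$, we have $\nu=x^{1-a}\eta$ with $\eta$ regular and transverse to $C$. On an integral curve of $\eta$, the time form $dt=x^{a-1}dx/\alpha$ is holomorphic at $x=0$. A trajectory of $\nu$ then reaches $D$ in finite time, contradicting completeness.

So $\nu$ restricts to a nonzero section of $T_C\otimes\mathcal O_C(P-(D-C))$. Taking degrees gives
$$(K+D)\cdot C\le P\cdot C.$$

The form is now negative semidefinite but not definite. Taking absolute values of the coefficients of a null vector gives an effective divisor $F\neq0$ on $|P|$ that is orthogonal to every component of $P$. Then $(K+D)\cdot F\le P\cdot F=0$. Lemma 1 gives a fibration $f:X\to B$ for which $P$ is vertical.

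For $\phi\in f^*\mathcal O(B)$, the function $\nu\phi$ has no pole along a horizontal component of $D$. It is therefore constant on the general complete fibre, and so lies in $f^*\mathcal O(B)$. This proves Theorem B. ∎

## 4. Equivalence of (i) and (ii)

### (ii) implies (i)

Every fibration has a complete vertical field that is transitive on the general fibre. Indeed, the generic fibre is a curve of genus 0 over $\mathbb C(B)$ minus a divisor $\delta$ of degree $d\in\{1,2\}$. The bundle $T(-\frac2d\delta)$ has degree 0, so it has a nowhere vanishing section. On all but finitely many fibres this section is a nonzero multiple of $\partial_y$ on $\mathbb C$, or of $y\partial_y$ on $\mathbb C^*$. Multiply it by a function on $B$ so that it becomes regular on $X$ and vanishes on the remaining fibres. The resulting field is complete.

By (ii) there are at least two fibrations. Their vertical fields are independent on a nonempty Zariski open set $U\subset X_{\rm reg}$. Being connected, $U$ lies in one orbit, which is open. An irreducible curve in $X\setminus U$ is horizontal for some fibration. So all but finitely many of its points lie on fibres that are single trajectories meeting $U$. The orbit therefore has finite complement. ∎

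### (i) implies (ii)

Call a fibre of $f:X\to B$ *ordinary* if it is reduced, lies in $X_{\rm reg}$, and is isomorphic to the general fibre.

If a complete field preserves $f^*\mathcal O(B)$, it induces a complete field on $B$, and its flow permutes the fibres. A fibre that moves is carried onto a general fibre. Hence *the flow preserves each component of each non-ordinary fibre*.

**Lemma 3.** *Let $C$ be an ordinary fibre of $f$.*

*(a) On any completion where $f$ is a morphism, the fibre containing $C$ can be contracted onto $\bar C$. The result is a completion in which $\bar C$ meets $D$ transversally at smooth points.*

*(b) If $X$ has a fibration $g\ne f$, then $C$ is horizontal for some fibration.*

*Proof.* (a) The curve $\bar C$ has multiplicity 1, and the other components of the fibre lie in $D$. By (F2) we can contract them all. Then $\bar C$ meets $D$ in $D\cdot\bar C$ distinct points, because $C$ is isomorphic to the general fibre.

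(b) Take $V$ as in (a). Resolve $g$ by $W\to V$, and let $G$ be a polar fibre of $g$. By (F3), $G$ contains an $f$-horizontal component $H$. Choose $p\in\bar C\cap H$ and a general point $p'\in H$.

The analytic germs $(V,D,p)$ and $(V,D,p')$ are isomorphic. Construct $W'\to V$ by the same blow-ups as $W\to V$, except that those over $p$ are performed over $p'$ instead. The boundaries of $W$ and $W'$ have the same weighted graph and the same genera. By Lemma 1, the divisor on $W'$ corresponding to $G$ is a polar fibre of some fibration. It contains $H$, so it meets $\bar C$ at $p$. ∎

Now assume (i). Then no curve is invariant under all complete fields.

*There is a fibration.* Suppose not. Then no nontrivial $\mathbb G_a$- or $\mathbb G_m$-action has a nonconstant invariant regular function, since the Stein factorization of such a function would be a fibration. A $\mathbb G_a$-action always has such an invariant. So does some one-dimensional subtorus of any torus of dimension at least 2. Hence there is no nonzero locally nilpotent derivation, and faithfully acting tori have dimension at most 1.

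By Theorem B and the Jordan decomposition, every nonzero complete field is then a multiple of the generator of a $\mathbb G_m$-action. Grade $\mathcal O(X)$ by one such action, and decompose another complete field into homogeneous parts, $\nu=\sum\nu_j$. Let $j$ be the largest or smallest degree that occurs. For homogeneous $\phi$, the function $\nu_j^n\phi$ is the part of $\nu^n\phi$ of degree $\deg\phi+nj$. If $j\ne0$, local finiteness of $\nu$ makes $\nu_j$ locally nilpotent, which is impossible. So $\nu=\nu_0$, and the two actions commute and generate a torus. Thus all complete fields are constant multiples of one field, contradicting (i).

*There is a second fibration.* Suppose $f$ is the only one. Then every algebraic automorphism preserves $f^*\mathcal O(B)$. Flows of locally finite fields consist of algebraic automorphisms. So, by Theorem B, every complete field preserves $f^*\mathcal O(B)$. By (i), all fibres are ordinary and $B$ has a nonzero complete field. Thus $B$ is $\mathbb C$ or $\mathbb C^*$.

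By Lemmas 2 and 3(a), $X$ is the complement in a $\mathbb P^1$-bundle of one or two fibres and a smooth horizontal curve $H$, unramified over $B$.

- If $H$ consists of sections, elementary transformations make one of them a 0-curve.
- Otherwise $B=\mathbb C^*$ and $H$ is a rational bisection tangent to both removed fibres. By Lemma 2, $H^2=4$. Two blow-ups at each tangency give an SNC boundary with $H^2=0$.

In both cases we get a horizontal 0-curve of valence at most 2. Lemma 1 gives a second fibration, a contradiction.

*Conclusion.* Since there are two fibrations, only finitely many curves are vertical for all fibrations. Let $\Sigma$ be their union. Algebraic automorphisms preserve $\Sigma$, and hence so do locally finite fields. Any other complete field preserves some fibration $f$, by Theorem B. By Lemma 3(b), $\Sigma$ lies in non-ordinary fibres of $f$, so this field also preserves $\Sigma$. Hence $\Sigma=\varnothing$, which is (ii). ∎

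## 5. The shape of the boundary

Let $V$ be a minimal completion and $g$ a fibration. Let $\pi:W\to V$ be the minimal resolution of the indeterminacy of $g$. Every $\pi$-exceptional $(-1)$-curve is horizontal. Write $H$ for the horizontal part of the boundary $D_W$.

Suppose a component $R$ of $D$ lies in a fibre $\Phi\subset W$. The *branches* at $R$ are the connected components of the union of the other components of $\Phi$. A branch is *dead* if it misses $H$.

A dead branch misses the exceptional locus of $\pi$. Indeed, each connected component of that locus contains a horizontal curve and does not contain $R$, so a branch that meets it also meets $H$.

**Lemma 4.** *Suppose that $R$ has valence at least 3 in $D$, and that no dead branch at $R$ contains the closure of a curve in $X$. Then $R$ is the centre of a fork, both in $D$ and in $D_W$, whose tips lie in $\Phi$. Moreover, $g$ is twisted.*

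The hypothesis on dead branches holds automatically if $\Phi$ is polar.

*Proof.* A $(-1)$-curve in a dead branch would have to lie in $D$. By (F1) it would contradict minimality of $V$. So dead branches contain no $(-1)$-curves.

Let $q_1,\dots,q_s$ be the points where $R$ meets $H$ or a branch. We have $s\ge3$. Each $q_i$ that does not carry a dead branch accounts for at least 1 in $H\cdot\Phi\le2$. Hence there is a dead branch.

Contract $(-1)$-curves of the fibre other than $R$ for as long as possible. The dead branches are untouched. So the resulting fibre $\Phi'$ is reducible, and $R$ is its only $(-1)$-curve. By (F1) and (F2), $R$ has multiplicity $m\ge2$ and at most two neighbours in $\Phi'$.

Some $q_i$, say $q_1$, therefore lies on no other component of $\Phi'$. The image of $H$ passes through $q_1$. Since $H\cdot\Phi\le2$, we get $m=2$, and this image meets $\Phi'$ only at $q_1$, transversally to $R$. So $H$ is an irreducible bisection, and all other $q_i$ carry dead branches. Thus $s=3$.

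By (F2), the two neighbours $T_1,T_2$ of $R$ in $\Phi'$ are $(-2)$-curves. As $(T_1+2R+T_2)^2=0$, these three curves make up $\Phi'$. So the dead branches are exactly $T_1$ and $T_2$. Both lie in the boundary, because $R$ has valence at least 3. ∎

**Lemma 5.** *If $X$ has at least two fibrations, every boundary component $R$ of any completion is vertical for some fibration. In particular, $R$ is rational.*

*Proof.* Suppose $R$ is horizontal for all fibrations. Given a fibration $f$, choose $g\ne f$. By (F3), some $f$-horizontal component $H$ is polar for $g$. It is rational and different from $R$. So the horizontal part for $f$ consists of the two sections $R$ and $H$. As $f$ was arbitrary, no fibration is twisted.

Fix $f,g,H$. By Lemma 2, there is a completion on which $f$ is a morphism with a polar 0-curve $A$ of valence 2. Contract vertical boundary $(-1)$-curves as long as the boundary stays SNC. Then use elementary transformations at $A$ to make $R^2$ and $H^2$ different from $-1$. This completion is minimal. Since $H$ is polar for the untwisted fibration $g$, Lemma 4 shows that $H$ has valence at most 2.

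Now make $H^2=0$. Blow up $A\cap R$ and a point of $H\setminus A$, choosing the node if there is one. Then $A$ and $H$ are adjacent $(-1)$-curves of valence 2, both disjoint from $R$. By Lemma 1, $A+H$ defines a fibration for which $R$ is vertical, a contradiction. ∎

**Proposition 6.** *Assume (ii), and let $(V,D)$ be minimal. Then $D$ consists of rational curves. It is a chain, a cycle, or a chain with a fork at one or both ends.*

*Proof.* Rationality follows from Lemma 5. It suffices to show that each component $R$ of valence at least 3 is the centre of a fork.

Let $S\subset D$ be the union of the components that are polar for some fibration. It is connected by (F3). By (ii), it meets the closure of every curve in $X$.

If $R\subset S$, apply Lemma 4. Otherwise use Lemma 5 to choose $g$ for which $R$ is vertical, and let $Z$ be a dead branch at $R$. A component of $D$ that meets $Z$ is either $R$ or part of $Z$. So if the connected curve $S$ met $Z$, it would lie in $Z$. This is impossible, since $S$ contains a $g$-polar component and the fibre containing $R$ is not polar. Thus $Z$ misses $S$, and so contains no curve of $X$. Lemma 4 applies again. ∎

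## 6. The weights: (ii) implies (iii)

Take a minimal completion as in Proposition 6. If a component of valence at most 2 has positive weight, blow up nodes on it until its weight is 0. (If $D$ is irreducible, start with any point.) This keeps us among the shapes of Proposition 6. One of three cases now holds.

- **I.** $D$ is not a 2-cycle, and it contains a 0-curve of valence at most 2.
- **II.** $D$ is minimal and not a 2-cycle, and all components of valence at most 2 have weight at most $-2$.
- **III.** $D=((a,b))$ with $b\le a\le0$.

### Case I

Elementary transformations at a 0-curve can make a neighbour into a 0-curve. So we can place a 0-curve anywhere on the chain or cycle outside the forks.

**Chains.** Put a 0-curve $A$ at one end. Its neighbour is a section of the fibration defined by $A$, and the rest of $D$ lies in one fibre. Contract the $(-1)$-curves in that rest. By (F1), what remains is a single 0-curve or has all weights at most $-2$. Give the section weight 0. This is type (1).

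**Cycles.** Among boundary cycles of length at least 3 that contain a 0-curve, choose a shortest. We may write it as
$$A,\ A',\ C_1,\dots,C_n,\qquad A^2=A'^2=0,\quad C_i^2=w_i.$$
Since $A\cdot A'=1$, the fibrations defined by $A$ and $A'$ give a birational morphism $\rho:V\to\mathbb P^1\times\mathbb P^1$.

If $n=1$, then $\rho(C_1)$ has bidegree $(1,1)$, so $w_1\le2$. For $w_1\le0$ we have (2a) or (2b). For $w_1=1,2$, blow up $A'\cap C_1$ and restore $A'^2=0$ by an elementary transformation at $A$. This gives $((0,0,-1,w_1-2))$, which is (2c) or (2b).

If $n\ge2$, each $C_i$ misses $A$ or $A'$, so $w_i\le0$. Also $w_i\ne-1$, since the cycle is shortest. If some $w_i=0$, then $C_i$ is a whole fibre of one of the two fibrations and meets both of its boundary sections. This forces $n=2$ and gives (2b). Otherwise all $w_i\le-2$. Then $\rho$ maps $A,A',C_1,C_n$ onto a cycle of four rulings and contracts the other $C_i$ to a node. So $D$ lies in the total transform of $((0,0,0,0))$, which is (2a).

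**One or two forks.** Put a 0-curve $C_0$ next to a centre $E$, and make $E^2=-1$. That fork is now a polar fibre of a fibration with bisection $C_0$. The part $D'$ of $D$ beyond $C_0$ lies in one fibre $\Phi$. Its components have negative weight, since each meets $C_0$ at most once and so is not a whole fibre.

Contract the $(-1)$-curves of valence at most 2 in $D'$. We obtain a graph of shape (3) or (5), with $w_0\ge0$, with $w_i\le-2$ for $i\ge1$, and with $k'\le-1$. It remains to check the other inequalities.

Apply Lemma 2 to $H=C_0$. A fork that is a whole fibre has $c=2$. So $w_0\le2$, and if $D'\neq\varnothing$ then
$$0\le w_0\le2-c(\Phi).\tag{6.1}$$
Here $c(\Phi)\ge1$, because a component of $\Phi$ has intersection number 1 with $C_0$. This proves the conditions in (3), and $w_0\le1$ in (5).

In (5), let $E'$ be the second centre. If $k'=-1$, its fork is the whole of $\Phi$. Then $n=0$, and $w_0=0$ by (6.1).

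*The case $n\ge1$, $w_n=k'=-2$ is impossible.* Here $E'$ and its three neighbours in $D$ form a configuration $Q$ of $(-2)$-curves. Follow the contraction of Lemma 2 up to and including the first contracted curve that meets $Q$. By (F1), that curve meets just one component $T$ of $Q$, and $T\ne E'$.

Now $Q$ supports a divisor of square zero, so it is the whole fibre. The multiplicities are 2 on $T$ and $E'$, and 1 on the other two components. The curve $C_0$ still misses $E'$, and it meets those two components at most once in total. Since $C_0\cdot\Phi=2$, it meets $T$. The three remaining contractions then all meet $C_0$. So $c(\Phi)\ge3$, contradicting (6.1).

The only possibility left outside the list is $n=0$, $w_0=1$, $k'\le-2$. Blow up $E\cap C_0$, and make $E'^2=-1$ by elementary transformations at $C_0$. Read from the other end, the graph becomes
$$[\langle-1\rangle,0,k',\langle-2\rangle].$$
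By the case just excluded, $k'\le-3$. So this graph is of type (5).

### Case II

Let $g$ be any fibration, $W\to V$ its minimal resolution, and $\Phi$ a polar fibre. This fibre contains a curve $R$ of weight at least $-1$ on $W$. As $R$ is vertical, it is not exceptional over $V$.

Thus $R$ has weight $k\ge-1$ on $V$, and hence valence at least 3. By Lemma 4 and (F1), $\Phi=T_1+2R+T_2$ is a fork with $R^2=-1$ on $W$. The only horizontal boundary component meets $\Phi$ at the *third node* of $R$, the one lying on neither tip. Every centre of blow-up lies on the image of that component. So $W$ is obtained by blowing up the third node of $R$ exactly $k+1$ times.

Conversely, these blow-ups always produce a fibration, by Lemma 1. Hence:

**(∗)** *In Case II, the fibrations correspond bijectively to the forks whose centre has weight at least $-1$. All of them are twisted.*

By (ii), there are two such forks. If they have the same centre, its three neighbours are all tips. This is type (4).

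If the centres $E,E'$ differ, then they meet, by (F3). If both had nonnegative weight, blowing up $E\cap E'$ would separate the images of the two polar fibres, contradicting (F3). So one of them has weight $-1$. This is type (6).

### Case III

If $b=0$, we have (2a) with $n=0$. Suppose $b\le-1$, and write $D=A+A'$ with $A^2=a$ and $A'^2=b$. We show that if a fibration $g$ exists, then $a=0$ and $g$ is defined by $A$. This contradicts (ii).

Take $W,\Phi,R$ as at the start of Case II, and induct on the number of blow-ups in $W\to V$.

Suppose neither node of $D$ is blown up. Since $\Phi$ is a tree, the component of $D$ other than $R$ is horizontal, and it meets $\Phi$ twice. There is then no horizontal exceptional curve, so $W=V$. Hence $\Phi=R$ is a 0-curve, and $R=A$.

Suppose a node is blown up. Then both weights drop. So $R=A$ and $a=0$, and exactly one blow-up is centred on $A$. Contracting $A$ in $W$ resolves $g$, with one blow-up fewer, over the completion obtained from $V$ by blowing up that node and contracting $A$. That completion again has graph $((0,b))$, and its 0-curve defines the same fibration as $A$. Induction finishes the proof. ∎

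## 7. (iii) implies (ii)

Suppose a curve $C\subset X$ is vertical for every fibration. By Lemma 1, on any completion $\bar C$ misses every boundary 0-curve of valence at most 2, and every fork with centre of weight $-1$. We show that $\bar C$ misses all of $D$, which is impossible.

For $((0,0))$ this is immediate.

In the other graphs of types (1), (2), (3) and (5), there is a 0-curve $A$ of valence at most 2, after blowing up nodes if $w_0>0$. Since $\bar C$ misses $A$, elementary transformations at $A$ are isomorphisms near $\bar C$. Use them to give a neighbour weight 0, or weight $-1$ if it is the centre of a fork. It follows that $\bar C$ misses this neighbour, or its whole fork. Continuing in each direction covers $D$.

In types (4) and (6), consider a fork with centre of weight $k\ge-1$. Blowing up its third node $k+1$ times shows that $\bar C$ can meet this fork only at that node. In (4), the three forks have different third nodes, so $\bar C$ misses $D$. In (6), the common third node lies on a centre of weight $-1$, so $\bar C$ misses it too.

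This completes the proof of Theorem A. ∎

## 8. The omitted family

**Proposition 7.** *For every $k\ge0$ there is a generalized Gizatullin surface with boundary $[\langle k\rangle,-2]$. No completion of such a surface has a graph in the list of [KKL].*

*Proof.* Put $m=2k+3$ and $G=\mu_m\cdot Q_8\subset\mathrm{GL}_2(\mathbb C)$, where $Q_8\subset\mathrm{SL}_2(\mathbb C)$ is the quaternion group. Then $|G|=8m$, and the scalars in $G$ form $\mu_{2m}$. Let $X=\mathbb C^2/G\subset\mathbb P^2/G$.

The image of the line at infinity has square $(2m)^2/8m=m/2$. It carries three $A_1$-singularities, one for each special orbit of the Klein four-group $G/\mu_{2m}$. Resolving them gives three $(-2)$-curves attached to a curve of weight $m/2-3/2=k$. By Theorem A, $X$ is generalized Gizatullin.

By (∗), any surface with this boundary has exactly three fibrations, all twisted. This excludes types (1), (3) and (5), which have a fibration with a boundary section. It also excludes type (6), which has only two fibrations.

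The existence of a cycle in the graph is invariant under blow-ups, which excludes type (2). The absolute determinant of the boundary intersection matrix is also invariant. It equals $8k+12$, which excludes $[\langle-1\rangle,-2]$. ∎

Quasi-homogeneity of these quotients can also be checked by hand. Let $Q_8$ be generated by $(x,y)\mapsto(ix,-iy)$ and $(x,y)\mapsto(y,-x)$. For $q=xy,\ x^2+y^2,\ x^2-y^2$, the fields
$$q^m(q_y\partial_x-q_x\partial_y)$$
are complete and $G$-invariant. Their flows are transitive on the conics $q=c\neq0$, and together they act transitively on $\mathbb C^2\setminus\{0\}$.

There are smooth examples too. In $\mathbb P^1\times\mathbb P^1$, take a vertical line $E$ and three horizontal lines $T_1,T_2,T_3$. Blow up two points on each $T_i\setminus E$, on six distinct vertical lines. Then $3E+T_1+T_2+T_3$ is ample by Nakai's criterion. Its complement is a smooth affine surface with boundary $[\langle0\rangle,-2]$.
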